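\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title[Perturbed Benjamin--Ono equations below $L^2$]{A Gronwall proof of well-posedness for perturbed Benjamin--Ono equations in $H^s(\T)$ for $s>-\frac12$}
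\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a new proof of the theorem of Gassot and Laurens that the periodic Benjamin--Ono equation, perturbed by any bounded Fourier multiplier, is well-posed in $H^s(\T)$ for $s>-\frac12$, and globally so when $s<0$. This covers the intermediate long wave and Smith equations.

The proof is one Gronwall inequality in Birkhoff coordinates, with each solution viewed in its own rotating frame. Below $L^2$ it rests on an averaging estimate, which also supplies a step missing from the original argument. The infinite-depth limit follows in a few lines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be the Hilbert transform on the torus, with symbol $-i\sgn(n)$. The Benjamin--Ono equation
\begin{equation}\label{BO}\tag{BO}
\partial_t u = H\partial_x^2u-2u\partial_xu
\end{equation}
is globally well-posed in $H^s(\T)$ exactly when $s>-\frac12$ \cite{GKT1,KLV}. The proofs use complete integrability, so it is natural to ask whether the result survives a perturbation that destroys this structure. Throughout, $H^s(\T)$ consists of real-valued distributions.

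\subsection{Perturbations of order zero}

We consider
\begin{equation}\label{pBO}
\partial_t u = H\partial_x^2u-2u\partial_xu+Au .
\end{equation}

\begin{definition}\label{def:A}
A \emph{perturbation of order zero} is a Fourier multiplier $A$ whose symbol satisfies $a\in\ell^\infty(\Z)$ and $a(-n)=\ol{a(n)}$.
\end{definition}

\begin{example}\label{ex}
Let $T_\delta$ have symbol $-i\coth(\delta n)$. If $u$ solves the intermediate long wave equation
\begin{equation}\label{ILW}\tag{ILW}
\partial_tu=-\delta^{-1}\partial_xu+T_\delta\partial_x^2u-2u\partial_xu,
\end{equation}
then $u(t,x+t/\delta)$ solves \eqref{pBO} with $a(0)=0$ and $a(n)=2in|n|/(e^{2\delta|n|}-1)$. In particular $\|a\|_{\ell^\infty}\le\delta^{-2}$. The Smith equation is the case $a(n)=in(\sqrt{1+n^2}-|n|)$.
\end{example}

\subsection{Main results}

Smooth data give global smooth solutions of \eqref{pBO}; see Lemma~\ref{l:smooth}. We prove the two main theorems of Gassot and Laurens \cite{GL}.

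\begin{theorem}[Well-posedness]\label{t:wp}
Let $s>-\frac12$ and let $A$ be as in Definition~\ref{def:A}. For each $u_0\in H^s(\T)$ there are a neighborhood $V$ of $u_0$ and a time $T>0$ such that the data-to-solution map of \eqref{pBO} extends uniquely from $V\cap H^\infty$ to a continuous map $V\to\mc C([-T,T];H^s(\T))$. If $-\frac12<s<0$, one may take $V=H^s(\T)$ and any $T>0$.
\end{theorem}

\begin{theorem}[Infinite-depth limit]\label{t:conv}
Let $-\frac12<s<0$, $u_0\in H^s(\T)$ and $T>0$. As $\delta\to\infty$, the solution of \eqref{ILW} with data $u_0$ tends to that of \eqref{BO} in $\mc C([-T,T];H^s(\T))$.
\end{theorem}

\subsection{Strategy of proof}

Put $\sigma=s+\frac12$. As in \cite{GL}, we pass to the Birkhoff coordinates $\zeta\in\h^\sigma$ of \eqref{BO} and write $\zeta=e^{i\Omega}z$, where $\Omega$ is the time integral of the frequencies of the solution. The equation becomes $\dot z=X^\Omega(z)$ for a locally bounded vector field.

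We compare two solutions through $z-\wt z$ instead of $\zeta-\wt\zeta$, and prove
\begin{equation}\label{gronwall}
\|z(t)-\wt z(t)\|\le\|z(0)-\wt z(0)\|+C\int_0^t\|z-\wt z\|\,\dd\tau .
\end{equation}
For $s\ge0$ the norm is that of $\h^\sigma$, and the proof is immediate (Section~\ref{s:pos}). For $s<0$ it is the dual norm of $\h^{-\sigma}$, which controls the actions in $\ell^1$, and hence the difference of the frequencies in the Lipschitz norm in $n$. One integration by parts in time shows that this is enough (Section~\ref{s:avg}). Compactness of orbits (Section~\ref{s:cpt}) then restores the $H^s$ topology (Section~\ref{s:gwp}). Theorem~\ref{t:conv} needs only the bound $\|\dot z\|\lesssim\|a\|_{\ell^\infty}$ (Section~\ref{s:ILW}).

\subsection{Earlier work}

Inequality \eqref{gronwall} replaces both the contraction argument and the derivative-losing difference estimate of \cite{GL}. Compactness of orbits comes here from one Hilbert--Schmidt bound, so the product estimates and the rough Lax operator theory that \cite{GL} imports from \cite{KLV} are not needed. Our only external inputs are the facts about the unperturbed Birkhoff map in Proposition~\ref{p:B} and the classical local theory for smooth data.

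Section~\ref{s:avg}, on the other hand, has no counterpart in \cite{GL}, and because of it this paper is not shorter overall. It is there because the proof of Theorem~5.1 in the arXiv version of \cite{GL} is incomplete. Let $D(t)$ be the distance between two solutions in $\mc C([-t,t];H^s)$. That proof arrives at
\[
D(T_0)\lesssim N^{s+\frac32}\big(D(0)+T_0D(T_0)\big)+\eps_N,\qquad \eps_N\to0 .
\]
It chooses $T_0$ depending on $N$, and then lets $\eps_N\to0$ with $T_0$ held fixed. The inequality does not imply uniqueness: $D(t)=t$ satisfies it for all $N$ and $T_0$, with $\eps_N=N^{-s-3/2}$. We know of no other complete proof of Theorem~\ref{t:wp} for $s<0$. The case $s\geq 0$ of \cite{GL}, quoted for instance in \cite{ACM}, is not affected. For \eqref{ILW} that case goes back to \cite{CLOP}.

Several ideas below are borrowed. The formulation in Birkhoff coordinates, the removal of the mean and the use of compactness are from \cite{GL}. The quantity $\beta$ of Section~\ref{s:cpt} and its integration in $\kappa$ are from \cite{KLV}, and its exponential bound is from \cite{CFLOP,GL}. The trace formula for $\wh u(k)$ is in \cite{GK,Ga}, and expansion about a finite-gap truncation is used in \cite{GKT2}. Related estimates for Birkhoff maps near the origin appear in \cite{Ma,Hu}. Solution-dependent phases were used in \cite{TT}, integration by parts in time is the normal form method as in \cite{BIT}, and our counting argument is the one behind the periodic $L^4$ Strichartz estimate \cite{Bo}.

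\section{Birkhoff coordinates}\label{s:B}

\subsection{Properties of the Birkhoff map}

Fix $s>-\frac12$ and $\sigma=s+\frac12$. Let $H^s_0$ be the mean-zero subspace of $H^s(\T)$, and let $\jb n=\max(1,|n|)$. The space $\h^r$ consists of the complex sequences with $\|\zeta\|_r^2=\sum\jb n^{2r}|\zeta_n|^2<\infty$. We regard it as a real Hilbert space. The form $\varpi(\xi,\xi')=\Im\sum_{n\geq1}\xi_n\ol{\xi'_n}$ puts $\h^{-\sigma}$ and $\h^\sigma$ in duality.

Let $\langle f,g\rangle=\frac1{2\pi}\int f\ol g$, and let $\Pi$ be the projection onto frequencies $n\ge0$. On the range of $\Pi$ set $T_uf=\Pi(uf)$ and $L_u=-i\partial_x-T_u$.

Given $(\zeta_n)_{n\ge1}\in\ell^2$, put $\gamma_k=|\zeta_k|^2$ for $k\geq1$, adopt the convention $\zeta_0=1$, and define for $n\ge0$
\begin{gather*}
\lambda_n=n-\sum_{k>n}\gamma_k,\qquad
\omega_n=n^2-2\sum_{k\ge1}\min(k,n)\gamma_k,\\
\rho_n=\frac1{\lambda_n-\lambda_0}\prod_{p\ge1,\ p\ne n}\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_n}\Big),
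\end{gather*}
where the prefactor of $\rho_n$ is omitted when $n=0$. Note that
\begin{equation}\label{domega}
\omega_0=0,\qquad \omega_{n+1}-\omega_n=2n+1-2\sum_{k>n}\gamma_k .
\end{equation}

\begin{proposition}[G\'erard, Kappeler, Topalov]\label{p:B}
There is a real-analytic diffeomorphism $\Phi:H^s_0\to\h^\sigma$, $u\mapsto(\zeta_n)_{n\geq1}$, with the following properties. Write $U_k(\zeta)=\wh u(k)/k$ for $k\ge1$.
\begin{enumerate}
\item Smooth solutions of \eqref{BO} satisfy $\dot\zeta_n=i\omega_n\zeta_n$.
\item $\Phi$ is symplectic: $\varpi(\xi,\xi')=\Im\sum_{k\ge1}k\,\dd U_k[\xi]\,\ol{\dd U_k[\xi']}$.
\item For smooth $u$, the operator $L_u$ has an orthonormal eigenbasis $(f_n)_{n\geq0}$ with eigenvalues $\lambda_n$ and $\langle1,f_n\rangle=\sqrt{\rho_n}\,\zeta_n$. For $p\geq1$, the matrix $M_{v,n}=\langle f_n,e^{ix}f_v\rangle$ satisfies $M_{p-1,p}=:\sqrt{\mu_p}>0$ and
\[
M_{p-1,n}=\sqrt{\mu_p}\,R_{pn}\,\zeta_p\ol{\zeta_n},\qquad R_{pn}:=\frac{\sqrt{\rho_n/\rho_p}}{\lambda_n-\lambda_{p-1}-1}\qquad(n\ne p).
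\]
\item If $\zeta_n=0$ for $n>N$, then $u$ is smooth, and the upper left $N\times N$ block $M_N$ of $M$ satisfies $\det(I-yM_N)=\exp(-\sum_kU_ky^k)$ for $|y|\le1$.
\end{enumerate}
\end{proposition}

The map is constructed in \cite{GK,GKT1}, and its analyticity is \cite[Theorem~1.1]{GKT2}. Items (1)--(4) are from \cite{GK}; the formula for $M$ is recalled in this form in \cite[Section~2.2]{Ga}. Item (2) is proved in \cite{GK} on the finite-gap manifolds and extends by density.

Since $\Pi u=-L_u1$, item (3) gives
\begin{equation}\label{cons}
\langle\varphi(L_u)\Pi u,\Pi u\rangle=\sum_{n\geq0}\varphi(\lambda_n)\lambda_n^2\rho_n|\zeta_n|^2 .
\end{equation}
Such quantities depend only on the $\gamma_k$, so \eqref{BO} conserves them. Along \eqref{pBO}, only the term $Au$ contributes to their time derivative.

\subsection{Zero mean and smooth solutions}

If $u$ solves \eqref{pBO}, its mean is $c(t)=e^{a(0)t}c(0)$, and $u(t,x+2\int_0^tc)-c(t)$ is a mean-zero solution of the same equation. This change of unknown and its inverse are jointly continuous in $c(0)$ and in the solution. Also, $u(-t,-x)$ solves \eqref{pBO} with symbol $-a(-n)$. We therefore consider only mean-zero solutions and times $t\ge0$.

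\begin{lemma}\label{l:smooth}
Every $u_0\in H^\infty_0$ generates a unique global smooth solution of \eqref{pBO}.
\end{lemma}

\begin{proof}
The classical energy method (see \cite{ABFS}) gives a unique smooth solution, which persists while its $H^2$ norm is bounded. The operator $A$ only adds $2\|a\|_{\ell^\infty}\|u\|_{H^k}^2$ to the $H^k$ energy inequality. In particular, $\|u\|_{L^2}$ is bounded on bounded time intervals, and we let constants depend on this bound.

Let $G(u)=L_u^2\Pi u$. Its linear part is $-\partial_x^2\Pi u$. Its quadratic and cubic parts are bounded in $L^2$ by
\[
\|\wh u\|_{\ell^1}\|u\|_{H^1}+\|\wh u\|_{\ell^1}^2\|u\|_{L^2}\lesssim\|u\|_{H^2}^{3/4}+\|u\|_{H^2}^{1/2},
\]
also when one factor $u$ is replaced by $Au$. So $\|u\|_{H^2}+\|\dd_uG[Au]\|_{L^2}\lesssim1+\|G\|_{L^2}$. By \eqref{cons},
$\partial_t\|G\|_{L^2}^2=2\Re\langle\dd_uG[Au],G\rangle\lesssim1+\|G\|_{L^2}^2$,
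and the $H^2$ norm cannot blow up.
\end{proof}

\subsection{The rotating frame}

By the chain rule, smooth solutions of \eqref{pBO} satisfy
\begin{equation}\label{ode}
\dot\zeta_n=i\omega_n(\zeta)\zeta_n+X_n(\zeta),\qquad X(\Phi(u)):=\dd_u\Phi[Au].
\end{equation}
For a real sequence $\theta=(\theta_n)_{n\ge0}$, always with $\theta_0=0$, we write $e^{i\theta}z=(e^{i\theta_n}z_n)_n$ and
\[
X^\theta(z)=e^{-i\theta}X(e^{i\theta}z),\qquad U^\theta_k(z)=U_k(e^{i\theta}z),\qquad[\theta]=\sup_n|\theta_{n+1}-\theta_n| .
\]
Since $\dd U_k[X]=a(k)U_k$, Proposition~\ref{p:B}(2) gives
\begin{equation}\label{pairing}
\varpi(X^\theta(z),\xi)=\Im\sum_{k\ge1}k\,a(k)\,U_k^\theta(z)\,\ol{\dd_zU^\theta_k[\xi]} .
\end{equation}

Let $\zeta$ be any solution of \eqref{ode} that is continuous in $\h^\sigma$. Set $\Omega(t)=\int_0^t\omega(\zeta)\,\dd\tau$ and $z=e^{-i\Omega}\zeta$. Then $z$ is $\mc C^1$ in $\h^\sigma$, with $\dot z=X^\Omega(z)$ and $\dot\Omega=\omega(z)$. For two solutions,
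\begin{equation}\label{diff}
(\wt z-z)\Big|_0^t=\int_0^t\big(X^{\wt\Omega}(\wt z)-X^{\wt\Omega}(z)\big)\dd\tau+\int_0^t\big(X^{\wt\Omega}(z)-X^{\Omega}(z)\big)\dd\tau .
\end{equation}

Fix $\zeta^*\in\h^\sigma$. The set $\mc K^*=\{\zeta:|\zeta_n|\le|\zeta_n^*|\text{ for all }n\}$ is compact and invariant under every $e^{i\theta}$. Continuous maps are bounded on a uniform neighborhood of it. Hence, for every sufficiently small open ball $\mc B$ centered at $\zeta^*$,
\begin{equation}\label{Xbd}
\|X^\theta(z)\|_\sigma+\|\dd_zX^\theta\|_{\h^\sigma\to\h^\sigma}\lesssim\|a\|_{\ell^\infty}\quad\text{uniformly in $z\in\mc B$, $\theta$ and $A$.}
\end{equation}
Let $\frac12\mc B$ be the concentric ball of half the radius. By \eqref{Xbd}, there is $T_0=T_0(\mc B,A)\in(0,1]$ such that
\begin{equation}\label{stay}
\zeta(0)\in\tfrac12\mc B\quad\Longrightarrow\quad z(t)\in\mc B\ \text{ for }0\le t\le T_0 .
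\end{equation}

\section{Local well-posedness for $s\ge0$}\label{s:pos}

Take two solutions with data in $\frac12\mc B$. Since $\sigma\ge\frac12$,
\[
\|\omega(z)-\omega(\wt z)\|_{\ell^\infty}\le2\sum_kk\big||z_k|^2-|\wt z_k|^2\big|\lesssim\|z-\wt z\|_\sigma .
\]
The derivative of $\theta\mapsto X^\theta(z)$ in a bounded direction $\vartheta$ is $\dd_zX^\theta[i\vartheta z]-i\vartheta X^\theta(z)$. By \eqref{Xbd}, both integrals in \eqref{diff} therefore have $\h^\sigma$ norm $\lesssim\int_0^t\|z-\wt z\|_\sigma$. Gronwall's inequality gives, on $[0,T_0]$,
\[
\|\zeta(t)-\wt\zeta(t)\|_\sigma\lesssim\|z(t)-\wt z(t)\|_\sigma+\|\Omega(t)-\wt\Omega(t)\|_{\ell^\infty}\lesssim\|\zeta(0)-\wt\zeta(0)\|_\sigma .
\]
So the solution map extends from smooth data to a Lipschitz map from $\frac12\mc B$ to $\mc C([0,T_0];\h^\sigma)$. Composing with $\Phi$ and $\Phi^{-1}$ proves Theorem~\ref{t:wp} for $s\ge0$. From now on, $-\frac12<s<0$.

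\section{Relative compactness of trajectories}\label{s:cpt}

\begin{theorem}\label{t:cpt}
Let $T>0$ and let $\mc F\subset H_0^\infty$ be relatively compact in $H^s$. Then $\{u(t):u(0)\in\mc F,\ 0\le t\le T\}$ is relatively compact in $H^s$.
\end{theorem}

\begin{proof}
For $\kappa\ge1$ let $\|v\|_{H^s_\kappa}^2=\sum(|k|+\kappa)^{2s}|\wh v(k)|^2$ and $\Lambda=(L_0+\kappa)^{-1/2}$. We bound the operator norm by the Hilbert--Schmidt norm and use $n+|k|+\kappa\ge(|k|+\kappa)^{1-2\sigma}(n+\kappa)^{2\sigma}$:
\[
\|\Lambda T_v\Lambda\|^2\le\sum_{k\in\Z}\sum_{n\ge0}\frac{|\wh v(k)|^2}{(n+\kappa)(n+|k|+\kappa)}\le C_s^2\kappa^{-2\sigma}\|v\|_{H^s_\kappa}^2 .
\]
Suppose that on some interval $[0,T']\subset[0,T]$ we have
\begin{equation}\label{boot}
C_s\kappa_0^{-\sigma}\|u(t)\|_{H^s_{\kappa_0}}\le\tfrac12 .
\end{equation}
The same then holds for all $\kappa\ge\kappa_0$, so $G=(I-\Lambda T_u\Lambda)^{-1}$ satisfies $\frac23\le G\le2$. Put $f=\Lambda\Pi u$ and
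$\beta=\langle(L_u+\kappa)^{-1}\Pi u,\Pi u\rangle=\langle Gf,f\rangle$. By \eqref{cons},
\[
\dot\beta=2\Re\langle\Lambda\Pi Au,Gf\rangle+\langle\Lambda T_{Au}\Lambda Gf,Gf\rangle\le6\|a\|_{\ell^\infty}\|f\|_{L^2}^2\le9\|a\|_{\ell^\infty}\beta .
\]
Thus $\|f\|_{L^2}^2=\sum_{k\ge1}|\wh u(k)|^2/(k+\kappa)$ grows at most by the factor $3e^{9\|a\|_{\ell^\infty}T}$. We integrate this bound in the parameter, using $\int_\kappa^\infty y^{2s}(k+y)^{-1}\dd y\simeq(k+\kappa)^{2s}$, and obtain
\begin{equation}\label{ap}
\|u(t)\|_{H^s_\kappa}\le C_T\|u(0)\|_{H^s_\kappa}\qquad(\kappa\ge\kappa_0,\ 0\le t\le T'),
\end{equation}
with $C_T\geq1$ independent of $\kappa_0$.

Choose $\kappa_0$ so that $C_sC_T\kappa_0^{-\sigma}\sup_{\mc F}\|u(0)\|_{H^s_1}\le\frac14$. By continuity in time, \eqref{boot} and \eqref{ap} hold with $T'=T$. Finally, a subset of $H^s$ is relatively compact if and only if $\|\cdot\|_{H^s_\kappa}\to0$ uniformly on it as $\kappa\to\infty$. Necessity is Dini's theorem, and sufficiency holds because these norms control the $H^s$ norm of the frequencies $|k|\ge\kappa$. So \eqref{ap} proves the claim.
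\end{proof}

\section{An averaging estimate}\label{s:avg}

This section bounds the last integral in \eqref{diff}.

\begin{proposition}\label{p:avg}
If the ball $\mc B$ about $\zeta^*$ is small enough, then any two solutions of \eqref{ode} with data in $\frac12\mc B$ satisfy
\[
\Big\|\int_0^t\big(X^{\wt\Omega}(z)-X^\Omega(z)\big)\dd\tau\Big\|_{-\sigma}\lesssim\int_0^t\|z-\wt z\|_{-\sigma}\,\dd\tau\qquad(0\le t\le T_0).
\]
\end{proposition}

We will expand \eqref{pairing} in a Fourier series in $\theta$, integrate each term by parts, and sum.

\subsection{The matrix $M$}

A \emph{jump} is a pair $\alpha=(p,n)$ with $p\ge1$ and $n\ge0$. We give each of its two ends a \emph{width}. The width $W$ of $p$ is the largest power of two not exceeding $\jb{p-n}$. The width $W'$ of $n$ is the largest power of two not exceeding $\min(\jb{p-n},\jb n)$. Then
\begin{equation}\label{widths}
W'\le W\le\max(p,n),\qquad\text{and}\qquad W'<W\ \Longrightarrow\ n<\min(p,2W').
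\end{equation}
The \emph{box} of $\alpha$ is the pair of dyadic intervals $I\ni p$ and $I'\ni n$ of lengths $W$ and $W'$.

For fixed $(W,W')$, \eqref{widths} and $|p-n|<2W$ show that each interval belongs to boundedly many boxes. Moreover, one interval of each box lies in $[W,\infty)$. Cauchy--Schwarz therefore gains a factor $W^{-\sigma}$, and summing in $W'\le W$ gives
\begin{equation}\label{boxes}
\sum_{\text{boxes}}(1+\log W)^2\|x\|_{\ell^2(I)}\|y\|_{\ell^2(I')}\le C_\sigma\|x\|_\sigma\|y\|_\sigma
\end{equation}
for sequences indexed by $n\geq0$, with some $C_\sigma\geq1$.

Put $w_{pn}=(WW')^{-1/2}$. For an array $B$ indexed by jumps, let
\[
\|B\|_*=\inf\big\{\|x\|_\sigma\|y\|_\sigma:\ x,y\geq0,\ |B_{pn}|\le w_{pn}x_py_n\text{ for all }p,n\big\}.
\]
This is a norm: rescale so that $\|x\|_\sigma=\|y\|_\sigma$, and use $xy+x'y'\le(x^2+x'^2)^{1/2}(y^2+y'^2)^{1/2}$. By \eqref{boxes}, $\|B\|_{\ell^1}\le C_\sigma\|B\|_*$.

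The rows of $M$ are unit vectors, so
\[
\mu_p=(1+\gamma_pe_p)^{-1},\qquad e_p=\sum_{n\ne p}R_{pn}^2|\zeta_n|^2 .
\]
With this, the formulas of Proposition~\ref{p:B}(3) define $M$ for all $\zeta\in\h^\sigma$. Define the array $b(\zeta)$ by $M_{p-1,n}=\delta_{pn}+b_{pn}(\zeta)$. It satisfies
\[
b(e^{i\theta}\zeta)=\theta\cdot b(\zeta),\qquad\text{where}\quad(\theta\cdot B)_{pn}:=e^{i(\theta_p-\theta_n)}B_{pn}.
\]

\begin{lemma}\label{l:b}
On bounded subsets of $\h^\sigma$, the map $b$ is bounded and Lipschitz for $\|\cdot\|_*$, and its entrywise derivatives satisfy
\[
\|\dd b[\xi]\|_*\lesssim\|\xi\|_\sigma,\qquad \|\dd^2b[\xi,\xi']\|_*\lesssim\|\xi\|_\sigma\|\xi'\|_\sigma .
\]
\end{lemma}

\begin{proof}
Call a family of functions of $\zeta$ \emph{tame} if it is uniformly bounded in $\mc C^2$ on each bounded subset of $\ell^2$. If the $g_p$ are tame, so is $\sum_p|\zeta_p|^2g_p$.

Each factor of the product in $\rho_n$ has the form $(1+\gamma_p/y)^{\pm1}$, where $y$ is $|p-n|$ plus a sum of distinct $\gamma_k$. Taking logarithms shows that $(\jb n\rho_n)^{\pm1/2}$ is tame. For $n\ne p$, the number $|\lambda_n-\lambda_{p-1}-1|$ is also $|p-n|$ plus such a sum. Since $p\le\jb n+\jb{p-n}$, we have
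\[
\frac{p}{\jb n\jb{p-n}^{2}}\le2w_{pn}^2 .
\]
Hence $R_{pn}/w_{pn}$ is tame, and so are $e_p$ and $\sqrt{\mu_p}$. On the diagonal, $w_{pp}=1$ and $b_{pp}=-\gamma_pe_p\mu_p/(1+\sqrt{\mu_p})$. Thus in all cases $b_{pn}$ is $w_{pn}\zeta_p\ol{\zeta_n}$ times a tame function. The product rule finishes the proof.
\end{proof}

\subsection{Expansion of the inverse Birkhoff map}

Let $\zeta^0$ be the truncation of $\zeta^*$ to the indices $n\le N_0$, and let $b^0=b(\zeta^0)$. This array is supported in $p,n\le N_0$. For $\Gamma=(h;\alpha_1,\dots,\alpha_j)$, with $h\in\Z^{N_0}$, $j\ge0$ and jumps $\alpha_i=(p_i,n_i)$, set
\[
\nu_\Gamma(\theta)=\sum_{n=1}^{N_0}h_n\theta_n+\sum_{i=1}^j(\theta_{p_i}-\theta_{n_i}),\qquad\pi_\Gamma(z)=\prod_{i=1}^j\big(b(z)-b^0\big)_{\alpha_i}.
\]
We write $|h|=\sum|h_n|$, and $\id$ for the sequence $\theta_n=n$.

\begin{lemma}\label{l:exp}
There are $C_0\geq1$ and $\eps>0$, independent of $N_0$, such that for each $k\ge1$ we have an absolutely convergent expansion
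\begin{equation}\label{exp}
U^\theta_k(z)=\sum_{\Gamma\in\mc G_k}c_\Gamma\,e^{i\nu_\Gamma(\theta)}\pi_\Gamma(z),\qquad|c_\Gamma|\le C_0^{j+1}e^{-\eps|h|},
\end{equation}
which may be differentiated termwise in $z$. Every $\Gamma$ in the index set $\mc G_k$ satisfies
\begin{gather}
\nu_\Gamma(\id)=k,\qquad|\nu_\Gamma(\theta)|\le k[\theta],\label{loop1}\\
\max_i\max(p_i,n_i)\le N_0+\min_ip_i+\sum_i|p_i-n_i|\quad\text{if }j\geq1 .\label{loop2}
\end{gather}
\end{lemma}

\begin{proof}
For $B\in\ell^1$, let $M(B)_{p-1,n}=\delta_{pn}+B_{pn}$ and
\[
P_k(B)=\frac1k\sum_{v_1,\dots,v_k\ge0}M(B)_{v_1v_2}M(B)_{v_2v_3}\cdots M(B)_{v_kv_1}.
\]
This is a sum over closed walks. Each step is either a shift $v\to v+1$ of weight $1$, or a jump $p-1\to n$ of weight $B_{pn}$. A closed walk contains at least one jump, so the absolute values sum to at most $(1+\|B\|_{\ell^1})^k$. Thus $P_k$ is a continuous polynomial on $\ell^1$.

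For finitely supported $B$, let $\mc D(y,B)=\det(I-yM(B))$, computed on any large upper left block. Then $\log\mc D=-\sum_kP_k(B)y^k$ for small $y$. Proposition~\ref{p:B}(4) gives $U_k(\zeta)=P_k(b(\zeta))$ for finitely supported $\zeta$, and by density for all $\zeta\in\h^\sigma$.

Now expand
\[
P_k(\theta\cdot b^0+B)=\sum_\Gamma c_\Gamma\,e^{i\sum h_n\theta_n}B_{\alpha_1}\cdots B_{\alpha_j},
\]
with $c_\Gamma$ symmetric in the $\alpha_i$, and let $\mc G_k=\{\Gamma:c_\Gamma\ne0\}$. Taking $B=\theta\cdot(b(z)-b^0)$ gives the identity in \eqref{exp}. It can be differentiated termwise because $b$ is $\mc C^1$ into $\ell^1$, by Lemma~\ref{l:b}.

Each $\Gamma\in\mc G_k$ comes from a closed walk made of shifts, jumps of $b^0$, and the jumps $\alpha_1,\dots,\alpha_j$. Any step $v\to v'$ carries the phase $\theta_{v+1}-\theta_{v'}$. So $\nu_\Gamma(\theta)=\sum_{l=1}^k(\theta_{v_l+1}-\theta_{v_l})$, which gives \eqref{loop1}. The walk must descend from its highest vertex to $\min_ip_i-1$, and from vertices $v\ge N_0$ it can descend only by the jumps $\alpha_i$. This gives \eqref{loop2}.

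It remains to bound $c_\Gamma$. Let $|y|\le1$. The determinant $\mc D(y,B)$ is affine in each entry of $B$. Up to signs and powers of $y$, its nonzero coefficients are minors of the bidiagonal matrix $I-yM(0)$, and each such minor has at most one nonzero term. Hence
\[
|\mc D(y,B)|\le\prod_\alpha(1+|B_\alpha|)\le e^{\|B\|_{\ell^1}} .
\]
By Cauchy's estimate, $\mc D$ is Lipschitz in $B$ on bounded subsets of $\ell^1$, uniformly in $y$.

The sum $\sum_k|U_k|\lesssim\|u\|_{H^s}$ is bounded on $\mc K^*$. So Proposition~\ref{p:B}(4) gives $|\mc D(y,\theta\cdot b^0)|\gtrsim1$, uniformly in $N_0$ and in real $\theta$. Consequently there is $r>0$, independent of $N_0$, such that
\[
\Big|\frac{\mc D(y,\theta\cdot b^0+B)}{\mc D(y,\theta\cdot b^0)}-1\Big|\le\frac12\quad\text{for finitely supported $B$ with }\|B\|_{\ell^1}\le2r .
\]
The logarithm of this quotient is bounded by $1$ on the unit disc, and so are its Taylor coefficients. Thus $|P_k(\theta\cdot b^0+B)|\lesssim1$, uniformly in $k$ and $N_0$. If $\|B\|_{\ell^1}\le r$, this bound persists for complex $\theta$ with $|\Im\theta_n|\le\eps$, provided $(e^{2\eps}-1)\sup_{\mc K^*}\|b\|_{\ell^1}\le r$.

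Finally, take $B=\sum_it_i\mathbf 1_{\alpha_i}$ with $|t_i|=r/j$. The coefficient of $e^{i\sum h_n\theta_n}t_1\cdots t_j$ is $j!\,c_\Gamma$. Cauchy's estimate yields $|c_\Gamma|\lesssim e^{-\eps|h|}(j/r)^j/j!\le e^{-\eps|h|}(e/r)^j$.
\end{proof}

\subsection{A multilinear estimate}

For $\Gamma,\Gamma'\in\mc G_k$, put
\[
\nu=\nu_\Gamma-\nu_{\Gamma'},\qquad\Delta=1+\sup_{[\theta]\le1}|\nu(\theta)| .
\]
By \eqref{loop1}, $\nu(\id)=0$ and $\Delta\le3k$.

Fix $h,h'\in\Z^{N_0}$ and $j,j'\geq0$. Let $J=j+j'$ and $m=2+J+|h|+|h'|$. We write $f\preceq g$ if $f\le m^Cg$, where $C$ depends only on $N_0$ and on a bound for $\|z\|_0$.

\begin{lemma}\label{l:multi}
Let $\omega=\omega(z)$. For any arrays $B^1,\dots,B^J$,
\[
\sum_{k\ge1}\sum_{\Gamma,\Gamma'}\frac{k\Delta^2}{\Delta+|\nu(\omega)|}\prod_{i=1}^J|B^i_{\alpha_i}|\preceq C_\sigma^J\prod_{i=1}^J\|B^i\|_* ,
\]
where $\Gamma=(h;\alpha_1,\dots,\alpha_j)$ and $\Gamma'=(h';\alpha_{j+1},\dots,\alpha_J)$ range over $\mc G_k$.
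\end{lemma}

\begin{proof}
If $j=0$ or $j'=0$, then $\Delta\le3k\preceq1$, and the $\ell^1$ bound on the arrays suffices. Assume $j,j'\geq1$.

\smallskip
\emph{Step 1: localization.} Fix the box of every jump. Call the $2J$ ends of the jumps \emph{modes}, and denote them by $q_i\in I_i$, with widths $W_i=|I_i|$. Apart from the terms in $h,h'$, we have $\nu(\theta)=\sum\pm\theta_{q_i}$. By \eqref{boxes}, it suffices to prove for nonnegative sequences $x^i$ that
\begin{equation}\label{local}
\sum\frac{k\Delta^2}{\Delta+|\nu(\omega)|}\prod_{i=1}^{2J}\frac{x^i_{q_i}}{\sqrt{W_i}}\preceq(1+\log\max_i W_i)^2\prod_{i=1}^{2J}\|x^i\|_{\ell^2(I_i)} .
\end{equation}
We will treat at most four modes with care. The others are frozen, and then summed using $\sum_{q\in I}x_q\le|I|^{1/2}\|x\|_{\ell^2(I)}$.

In each of $\Gamma$ and $\Gamma'$ choose a jump with the largest $W$, and label their $p$-ends $q_1$ and $q_2$. Let $Q$ be the largest of the four ends of these two jumps. By \eqref{widths}, \eqref{loop1} and \eqref{loop2},
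\begin{equation}\label{lead}
\Delta\le3k\preceq\min(W_1,W_2)\leq Q,\qquad\text{every mode is }\preceq Q,
\end{equation}
and the mode $Q$ has width $W_1$ or $W_2$.

\smallskip
\emph{Step 2: a dichotomy.} Let $\eta=m^{-C_1}\Delta$, and call a mode \emph{wide} if its width is at least $\eta$. We claim that if $C_1$ is large, every term of \eqref{local} satisfies one of the following.
\begin{itemize}
\item[(N)] $\Delta^2\preceq\Delta+|\nu(\omega)|$.
\item[(T)] There are two further wide modes $q_3,q_4$ such that no closed interval of length $\eta$ contains three of $q_1,q_2,q_3,q_4$.
\end{itemize}
If $\eta<1$ then (N) holds. Suppose that $\eta\ge1$ and that (T) fails. In the rest of this step, the exponents implicit in $\preceq$ do not depend on $C_1$. By \eqref{lead}, the modes $q_1$, $q_2$ and $Q$ are wide.

If there are at least four wide modes, then all but at most one of them form a cluster within distance $3\eta$ of a single point. Indeed, if $|q_1-q_2|\le2\eta$, two wide modes farther than $3\eta$ from $q_1$ would give (T). If $|q_1-q_2|>2\eta$, any two other wide modes are both within $\eta$ of $q_1$ or both within $\eta$ of $q_2$, and no point is within $\eta$ of both.

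We now simplify $\nu$ by moving its modes. In a jump with $W<\eta$, move $p$ to $n$, so that the two cancel. In a jump with $W'<\eta\le W$, move $n$ to $0$. Move the indices in the terms involving $h,h'$ to $0$ as well. Only the wide modes remain. If there are at least four, move the cluster to its center and cancel opposite signs within it.

In every case, one of the two signs now occurs at most once. Inserting terms $\theta_0=0$ if necessary, we have reached a functional
\[
\wt\nu(\theta)=\pm(\theta_{v_0}-\theta_{v_1}-\dots-\theta_{v_N}),\qquad v_1\ge\dots\ge v_N\geq0,\quad1\le N\le2J .
\]
Let $S=v_2+\dots+v_N$. The total displacement so far is $\preceq\eta$, and $\nu(\id)=0$. So one more move of size $\preceq\eta$ makes $v_0=v_1+S$. All moves take place among indices $\preceq Q$. By \eqref{domega},
\begin{equation}\label{moves}
|\nu(\theta)-\wt\nu(\theta)|\preceq\eta[\theta],\qquad|\nu(\omega)-\wt\nu(\omega)|\preceq\eta Q .
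\end{equation}

Since $|\wt\nu(\theta)|\le2S[\theta]$, the first bound gives $S\ge\Delta/4$ when $C_1$ is large. In particular $\eta\le\Delta\preceq v_1$. The cluster did not cancel completely, since that would leave $S=0$. Therefore every wide mode lies at distance $\preceq\eta$ from some $v_i$, and so $Q\preceq v_1$.

The function $n\mapsto\min(k,n)$ is subadditive, so the formula for $\omega_n$ gives
\[
|\wt\nu(\omega)|\ge(v_1+S)^2-v_1^2-\dots-v_N^2\ge2v_1S\ge\tfrac12v_1\Delta .
\]
For large $C_1$, the second bound in \eqref{moves} now gives $|\nu(\omega)|\ge\frac14v_1\Delta\succeq\Delta^2$. This is (N). The claim is proved, and we fix $C_1$.

\smallskip
\emph{Step 3: terms of type} (N). Here the weight in \eqref{local} is $\preceq k\preceq\sqrt{W_1W_2}$. With the other modes frozen, $\nu(\id)=0$ fixes $q_1\pm q_2$. Cauchy--Schwarz in $q_1$ gives the required bound.

\smallskip
\emph{Step 4: terms of type} (T). At a cost $\preceq1$, fix which modes are $q_3,q_4$ and the order of $q_1,\dots,q_4$ on the line. In this order, couple the first with the third and the second with the fourth. Each couple is then separated by more than $\eta$.

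Restrict to $K\le\Delta<2K$ and $lK\le\nu(\omega)<(l+1)K$, with $K$ a power of two and $l\in\Z$. We may assume $|l|\le K$, since otherwise (N) holds. As $W_3,W_4\ge\eta\succeq K$, the weight is
\[
\frac{k\Delta^2}{\Delta+|\nu(\omega)|}\lesssim\frac{kK}{1+|l|}\preceq\frac{\sqrt{W_1W_2W_3W_4}}{1+|l|} .
\]

Freeze all modes except one couple $q>q'$. Then $q\pm q'$ is fixed, and $\omega_q\pm\omega_{q'}$, with the same sign, lies in an interval of length $K$. By \eqref{domega}, the second differences of $\omega$ are at least $2$. So increasing $q$ by one, with $q\pm q'$ fixed, increases $\omega_q\pm\omega_{q'}$ by at least $2(q-q')\succeq K$.

Thus each value of either couple is compatible with $\preceq1$ values of the other. By Schur's test, the sum of $x^1_{q_1}x^2_{q_2}x^3_{q_3}x^4_{q_4}$ is $\preceq\prod_{i\le4}\|x^i\|_{\ell^2(I_i)}$. Summing over $|l|\le K$ and over dyadic $K\preceq W_1$ produces the two logarithms in \eqref{local}.
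\end{proof}

\subsection{Integration by parts}

\begin{proof}[Proof of Proposition~\ref{p:avg}]
By Lemma~\ref{l:b}, we can take $N_0$ large and $\mc B$ small so that
\[
\|b(z)-b^0\|_*\le\eps_0:=(2C_0C_\sigma)^{-1}\quad\text{for }z\in\mc B .
\]
Fix $t\leq T_0$ and $\xi$ with $\|\xi\|_\sigma\le1$. Put $D=\|z-\wt z\|_{-\sigma}$ and $E=\int_0^tD\,\dd\tau$. By \eqref{domega} and \eqref{Xbd},
\begin{equation}\label{lip}
[\omega(z)-\omega(\wt z)]\le2\sum_k\big||z_k|^2-|\wt z_k|^2\big|\lesssim D,\qquad[\partial_\tau\omega(z)]\lesssim1 .
\end{equation}
By \eqref{pairing} and \eqref{exp}, the pairing of our integral with $\xi$ equals
\[
\Im\sum_k k\,a(k)\sum_{\Gamma,\Gamma'\in\mc G_k}c_\Gamma\ol{c_{\Gamma'}}\int_0^tG\,e^{i\nu(\Omega)}\,\dd\tau,
\]
where
\[
G=\big(e^{i\nu(\wt\Omega-\Omega)}-1\big)g,\qquad g=\pi_\Gamma(z)\,\ol{\dd_z\pi_{\Gamma'}[\xi]} .
\]
Here Fubini's theorem is applied first to \eqref{pairing}, and then to \eqref{exp} for fixed $k$. By \eqref{lip}, we have $|G|\lesssim\Delta E|g|$ and $|\dot G|\lesssim\Delta(E|\dot g|+D|g|)$ on $[0,t]$.

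Let $\chi=(\Delta+i\nu(\omega(z)))^{-1}$. Then $|\dot\chi|\lesssim\Delta|\chi|^2\le|\chi|$, and
\[
Ge^{i\nu(\Omega)}=\partial_\tau\big(\chi Ge^{i\nu(\Omega)}\big)+\big(\Delta\chi G-\dot\chi G-\chi\dot G\big)e^{i\nu(\Omega)} .
\]
Since $G(0)=0$, it follows that
\[
\Big|\int_0^tGe^{i\nu(\Omega)}\dd\tau\Big|\lesssim EF(t)+\int_0^t(E+D)F\,\dd\tau,\qquad F:=\frac{\Delta^2(|g|+|\dot g|)}{\Delta+|\nu(\omega(z))|}.
\]

By the product rule, $|g|+|\dot g|$ is bounded by a sum of at most $2J^2$ products $\prod_i|B^i_{\alpha_i}|$. In each product, all but at most two arrays equal $b(z)-b^0$. The others are among $\dd b[\xi]$, $\dd b[\dot z]$ and $\dd^2b[\xi,\dot z]$, which are bounded by Lemma~\ref{l:b}. So at each time, Lemma~\ref{l:multi} gives
\[
\sum_k\sum_{\Gamma,\Gamma'\in\mc G_k}k|c_\Gamma c_{\Gamma'}|F\lesssim\sum_{j,j',h,h'}m^C(C_0C_\sigma)^J\eps_0^{J-2}e^{-\eps(|h|+|h'|)}\lesssim1 .
\]
The pairing is therefore $\lesssim E$, uniformly in $\xi$.
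\end{proof}

\section{Global well-posedness for $-\frac12<s<0$}\label{s:gwp}

\begin{theorem}\label{t:stab}
If the ball $\mc B$ about $\zeta^*$ is small enough, then any two solutions of \eqref{ode} with data in $\frac12\mc B$ satisfy
\[
\|z(t)-\wt z(t)\|_{-\sigma}+[\Omega(t)-\wt\Omega(t)]\lesssim\|\zeta(0)-\wt\zeta(0)\|_{-\sigma}\qquad(0\le t\le T_0).
\]
\end{theorem}

\begin{proof}
Differentiate \eqref{pairing} with $\theta=0$ and antisymmetrize. The second derivatives of $U_k$ cancel, and Proposition~\ref{p:B}(2) gives
\begin{align*}
\varpi(\dd X[\xi],\xi')-\varpi(\dd X[\xi'],\xi)
&=\Im\sum_k2k\,\big(\Re a(k)\big)\,\dd U_k[\xi]\,\ol{\dd U_k[\xi']}\\
&=\varpi\big(\xi,\ \dd\Phi\,(A+A^*)\,\dd\Phi^{-1}\xi'\big).
\end{align*}
Hence $|\varpi(\dd X[\xi],\xi')|\lesssim\|\xi\|_{-\sigma}\|\xi'\|_\sigma$ on a uniform neighborhood of $\mc K^*$. Since $\mc B$ is convex,
\[
\|X^\theta(\wt z)-X^\theta(z)\|_{-\sigma}\lesssim\|\wt z-z\|_{-\sigma}\quad\text{for $z,\wt z\in\mc B$ and all $\theta$.}
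\]
This bounds the first integral in \eqref{diff}, and Proposition~\ref{p:avg} bounds the second. So \eqref{gronwall} holds in $\h^{-\sigma}$. Gronwall's inequality and \eqref{lip} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wp}]
Only $-\frac12<s<0$ remains. Fix $T>0$, and let $\zeta^j$ be the Birkhoff coordinates of smooth solutions whose data converge in $H_0^s$. By Theorem~\ref{t:cpt}, their values on $[0,T+1]$ lie in a compact set $\mc K\subset\h^\sigma$. Cover $\mc K$ by finitely many balls $\frac12\mc B$ from Theorem~\ref{t:stab}, and let $T_0$ be the smallest of the corresponding times. It depends only on $\mc K$ and $A$.

Suppose that $\zeta^j(t_0)$ converges for some $t_0\le T$. For large $j$ these points lie in one ball of the cover. By Theorem~\ref{t:stab} with initial time $t_0$, each coordinate $\zeta_n^j=e^{i\Omega^j_n}z^j_n$ is uniformly Cauchy on $[t_0,t_0+T_0]$. The tails of elements of $\mc K$ are uniformly small in $\h^\sigma$, so $\zeta^j$ converges in $\mc C([t_0,t_0+T_0];\h^\sigma)$.

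Finitely many such steps cover $[0,T]$. As $\Phi^{-1}$ is uniformly continuous on $\mc K$, the solutions converge in $\mc C([0,T];H^s)$. Interlacing two sequences of data shows that the limit depends only on the limit of the data. This defines the extension of the solution map. It is continuous by a diagonal argument, and unique because smooth data are dense.
\end{proof}

\begin{remark}\label{r:unique}
The functions $\omega_n$ and $X_n$ are continuous on $\h^\sigma$, so the limiting solutions satisfy \eqref{ode}. By Theorem~\ref{t:stab}, they are its only solutions that are continuous in $\h^\sigma$.
\end{remark}

\section{The ILW equation}\label{s:ILW}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Translation by $t/\delta$ tends to the identity, uniformly for $|t|\leq T$ and on compact subsets of $H^s$. So we may replace \eqref{ILW} by the equation \eqref{pBO} of Example~\ref{ex}. Since $a(0)=0$, the reduction to zero mean does not depend on $\delta$.

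Let $\zeta^*=\Phi(u_0)$. By Remark~\ref{r:unique} and \eqref{Xbd}, we have $\|\dot z^\delta\|_\sigma\lesssim\delta^{-2}$ as long as $z^\delta\in\mc B$. For large $\delta$, it follows that $\|z^\delta(t)-\zeta^*\|_\sigma\lesssim T\delta^{-2}$ on $[0,T]$. Then $\Omega_n^\delta(t)\to t\omega_n(\zeta^*)$ uniformly on $[0,T]$, for each $n$. By dominated convergence,
\[
e^{i\Omega^\delta(t)}z^\delta(t)\to e^{it\omega(\zeta^*)}\zeta^*\quad\text{in }\mc C([0,T];\h^\sigma).
\]
The right side is the \eqref{BO} solution in Birkhoff coordinates, and $\Phi^{-1}$ is continuous.
\end{proof}

\end{document}
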